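\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\vt{\vartheta}
\def\Tr{\mathrm{Tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Twisted Traces of Vertex Operators and the Ground State of the Eight-Vertex Model at $\eta=\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper applies the twisted traces of \cite{ES} to the conjectures of \cite{RS}, \cite{MB} and \cite{Z} on the ground state of the eight-vertex model.

In \cite{ES}, Etingof and Schiffmann inserted a map $B$, induced by a symmetry of the Dynkin diagram, into a trace of quantum intertwiners. They found that such a trace, divided by a twist solving a modified ABRR equation, is governed by the R-matrix attached to $B$. For $U_q(\widehat{\mathfrak{sl}}_2)$ and the flip of the two nodes, this is Baxter's eight-vertex R-matrix (see \cite{F}, \cite{JKOS}, and \cite{E} for the classical case).

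In \cite{S}, Stroganov observed that at the crossing parameter $\eta=\pi/3$ the eight-vertex transfer matrix on an odd number $N$ of sites appears to have the eigenvalue $(a+b)^N$. This was proved by Hagendorf and Li\'enardy \cite{HL}. The eigenvector is the ground state of an XYZ chain with one parameter $\zeta$, and it can be normalized so that its components are coprime polynomials in $\zeta$. Razumov and Stroganov \cite{RS} conjectured that these polynomials have maximal degree $(N^2-1)/8$ and nonnegative integer coefficients. They also conjectured an inhomogeneous version of the eigenvalue. Mangazeev and Bazhanov \cite{MB} conjectured that two of the components are the extreme coefficients of the polynomial solution of Baxter's TQ equation studied in \cite{BM}. These coefficients are tau functions of Painlev\'e VI, as was proved by Rosengren \cite{R}.

In \cite{Z}, Zinn-Justin conjectured that the components of the inhomogeneous eigenvector are theta functions of degree $N-1$ without a common factor. From this he deduced a sum rule, and Brasseur and Hagendorf \cite{BH} computed further scalar products on the same basis. In the six-vertex limit the corresponding statement is known. There the eigenvector is a polynomial solution of the qKZ equation, given by a matrix element of level one vertex operators (\cite{DZ}, \cite{RSZ}). As far as we know, the elliptic statement has remained open.

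In this paper we prove Zinn-Justin's conjecture, by replacing the matrix element with a twisted trace. Each vertex operator interchanges the two level one modules, and so does $B$. Thus the trace is nonzero exactly when $N$ is odd, which explains the role of parity in Stroganov's observation. We then show that the eigenvector does not vanish at the homogeneous point, for any elliptic curve. This gives access to the coprime normalization. We prove the degree and integrality conjectures of \cite{RS}, and we show that the whole solution of the TQ equation is the generating function of the ground state by magnetization. The two component conjectures of \cite{MB} are its first and last coefficients.

\paragraph{Remark.} We do not prove that the coefficients of the components are nonnegative. We also do not treat the formulas of \cite{MB} for the norm and the alternating component, for which see \cite{Z}, \cite{BH}.

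\subsection{Notations}

Let $\mathrm{Im}\,\tau>0$, $p=e^{i\pi\tau}$, $\Lambda=\pi\Z+\pi\tau\Z$ and $\mathcal E=\C/\Lambda$. Let $\vt_1,\ldots,\vt_4$ be the Jacobi theta functions of nome $p^2$, and put $h(x)=\vt_4(0)\vt_1(x)\vt_4(x)$. The function $h$ is odd, its zeros are simple and form the lattice $\Lambda$, and
$$h(x+\pi)=-h(x),\qquad h(x+\pi\tau)=-p^{-1}e^{-2ix}h(x).$$
Let $V$ have the basis $e_k$, $k\in\Z/2$, with $\sigma^ze_k=(-1)^ke_k$ and $\sigma^xe_k=e_{k+1}$. Let $P$ be the flip of $V\otimes V$, and let $\mathbf s=e_0\otimes e_1-e_1\otimes e_0$. Throughout, $N=2m+1$. On $V^{\otimes N}$ the operators $X=\prod_j\sigma_j^x$ and $Z=\prod_j\sigma^z_j$ anticommute. A vector fixed by $Z$ is called \emph{even}. We write $s_j$ for the transposition of the $j$-th and $(j+1)$-st variables.

\begin{lem}\label{L:zeros}
Let $f\neq0$ be an entire vector function with $f(x+\pi)=Af(x)$ and $f(x+\pi\tau)=e^{-2inx}A'f(x)$, where $A^2=1$ and $A'$ is invertible. Then $f$ vanishes at no more than $n$ points modulo $\Lambda$.
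\end{lem}
\begin{proof}
Otherwise, dividing by translates of $h$, we reduce to the case $n<0$. Then $f$ is $2\pi$-periodic and tends to zero as $\mathrm{Im}\,x\to\pm\infty$, so $f=0$.
\end{proof}
We call $n$ the \emph{order} of $f$. It may be a half-integer.

\subsection{The eight-vertex model}

The facts in this subsection are classical, see \cite[Chapter 10]{B}. Put $\gamma=2\eta$ and
\begin{align*}
a&=\vt_4(\gamma)\vt_4(x)\vt_1(x+\gamma),& b&=\vt_4(\gamma)\vt_1(x)\vt_4(x+\gamma),\\
c&=\vt_1(\gamma)\vt_4(x)\vt_4(x+\gamma),& d&=\vt_1(\gamma)\vt_1(x)\vt_1(x+\gamma).
\end{align*}
Baxter's R-matrix is
\begin{equation}\label{E:R}
\begin{split}
R(x)\,e_k\otimes e_k&=a\,e_k\otimes e_k+d\,e_{k+1}\otimes e_{k+1},\\
R(x)\,e_k\otimes e_{k+1}&=b\,e_k\otimes e_{k+1}+c\,e_{k+1}\otimes e_k,
\end{split}
\end{equation}
and $\check R=PR$. It satisfies the Yang-Baxter equation and commutes with $P$, $\sigma^x\otimes\sigma^x$ and $\sigma^z\otimes\sigma^z$. Moreover
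\begin{gather}
R(x+\pi)=-\sigma_1^zR(x)\sigma_1^z,\qquad R(x+\pi\tau)=-p^{-1}e^{-2ix-i\gamma}\sigma_1^xR(x)\sigma_1^x,\label{E:Rper}\\
\check R(0)=h(\gamma),\qquad \check R(-\gamma)=h(\gamma)(1-P),\label{E:Rval}\\
R_{13}(x+\gamma)R_{12}(x)\,e_k\otimes\mathbf s=h(x)h(x+2\gamma)\,e_k\otimes\mathbf s.\label{E:qdet}
\end{gather}
The inhomogeneous transfer matrix is $T(u)=\Tr_0\,R_{0N}(x_N-u)\cdots R_{01}(x_1-u)$. It commutes with $X$ and $Z$.

Now let $\gamma=2\pi/3$. Then $a+b=h(\gamma-x)$, since the two sides have order one, have the same multipliers, and agree at $0$. Put $\zeta=\vt_1(\gamma)^2/\vt_4(\gamma)^2$. In terms of the Jacobi functions of modulus $\mathsf k=\vt_2(0)^2/\vt_3(0)^2$ at the point $4K/3$, we have $\zeta=\mathsf k\,\mathrm{sn}^2$ and $a^2+b^2-c^2-d^2=2ab\,\mathrm{cn}\,\mathrm{dn}$. The duplication formula gives $2\,\mathrm{cn}\,\mathrm{dn}=\zeta^2-1$. Hence
\begin{equation}\label{E:zeta}
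cd=\zeta ab,\qquad a^2+b^2-c^2-d^2=(\zeta^2-1)ab,\qquad \mathsf k+\mathsf k^{-1}=\frac{3+6\zeta^2-\zeta^4}{4\zeta}.
\end{equation}
The associated XYZ Hamiltonian is
$$H(\zeta)=-\frac12\sum_{j\in\Z/N}\Big((1+\zeta)\sigma_j^x\sigma_{j+1}^x+(1-\zeta)\sigma_j^y\sigma_{j+1}^y+\frac{\zeta^2-1}{2}\sigma_j^z\sigma_{j+1}^z\Big).$$
Put $\varepsilon(\zeta)=-N(\zeta^2+3)/4$. Let $N\ge3$ and $x_1=\cdots=x_N=0$. By (\ref{E:zeta}), the logarithmic derivative of $T(u)/h(\gamma+u)^N$ at $u=0$ is a nonzero multiple of $H(\zeta)-\varepsilon(\zeta)$.

\subsection{The twist}

Let $q=e^{-i\gamma}$ be transcendental, and put $z_j=e^{-ix_j}$. At $p=0$ the matrix $R(x)/h(\gamma-x)$ becomes the six-vertex matrix $r(w)$, $w=e^{ix}$. It is given by (\ref{E:R}) with
$$(a,b,c,d)=\frac{1}{1-q^2w^2}\big(w^2-q^2,\;q(w^2-1),\;(1-q^2)w,\;0\big).$$
We have $r(w)r(w^{-1})=1$. Put $\check r=Pr$ and $\tilde r=-q^{-3/2}r$, so that $\tilde r(0)=q^{\sigma^z\otimes\sigma^z/2}$.

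Let $r_{jl}$ denote $r(z_j/z_l)$ acting in the factors $j,l$ of $V^{\otimes N}$. We extend this notation to intervals $I<I'<I''$ of $\{1,\ldots,N\}$ by the rules $r_{I,I'I''}=r_{I,I''}r_{I,I'}$ and $r_{II',I''}=r_{I,I''}r_{I',I''}$, and likewise for $\tilde r$. Put $S_I=\sum_{j\in I}\sigma_j^z$ and $X_I=\prod_{j\in I}\sigma_j^x$. For a matrix series $M$ set $\theta_I(M)=X_IM(pz_I)X_I$, where $pz_I$ means that every $z_j$ with $j\in I$ is multiplied by $p$.

The next theorem is due to \cite{F} and \cite{JKOS}, and is a case of the construction of \cite{ESS} and \cite[Section 8]{ES}. We include the proof because the normalizations matter.

\begin{theo}\label{T:twist}
\begin{enumerate}
\item There is a unique power series $J_{I,I'}$ in the ratios $z_j/z_l$ $(j\in I,\ l\in I')$, with constant term $q^{-S_IS_{I'}/4}$, which satisfies the modified ABRR equation
\begin{equation}\label{E:ABRR}
J_{I,I'}=\theta_I(\tilde r_{I,I'}J_{I,I'}).
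\end{equation}
It is a power series in $p$ and the variables $pz_j/z_l$.
\item We have $J_{II',I''}J_{I,I'}=J_{I,I'I''}J_{I',I''}$. Hence the rules $J_{\{j\}}=1$ and $J_{II'}=J_{I,I'}J_IJ_{I'}$ define a series $J=J_{\{1,\ldots,N\}}$.
\item As power series in $p$,
\begin{equation}\label{E:gauge}
J(s_jz)^{-1}\,\check r_{j,j+1}\,J(z)=\frac{\check R_{j,j+1}(x_{j+1}-x_j)}{h(\gamma+x_j-x_{j+1})}.
\end{equation}
\end{enumerate}
\end{theo}
\begin{proof}
1. Let $M_n$ be the part of degree $n$ in $z_I$. The equation says that $M_n-p^nX_Iq^{S_IS_{I'}/2}M_nX_I$ is $p^n$ times an expression in $M_0,\ldots,M_{n-1}$. This determines $M_n$ and shows that $p^n$ divides it.

2. Label the three intervals by $1,2,3$. The operators
$$\mathsf L(M)=\theta_1(\tilde r_{13}\tilde r_{12}M),\qquad \mathsf R(M)=\theta_1\theta_2(\tilde r_{13}\tilde r_{23}M)$$
commute by the Yang-Baxter equation. The series $M=J_{12,3}J_{1,2}$ is fixed by $\mathsf R$, hence so is $\mathsf LM$. A fixed point of $\mathsf R$ is determined by its part of degree zero in the third group of variables. For both $M$ and $\mathsf LM$ this part is $q^{-(S_1+S_2)S_3/4}J_{1,2}$. Thus $\mathsf LM=M$. In the same way $J_{1,23}J_{2,3}$ is fixed by both operators. The two series have the same constant term, and a fixed point of $\mathsf{LR}$ is determined by its constant term.

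3. By part 2, $J=J'J_{\{j\},\{j+1\}}$, where $J'$ is a product of factors $J_{I,I'}$ such that $\{j,j+1\}$ lies in $I$, lies in $I'$, or meets neither. The Yang-Baxter equation and uniqueness give $\check r_{j,j+1}J'(z)=J'(s_jz)\check r_{j,j+1}$. So it suffices to consider two factors.

In this case $J(w)$, $w=z_1/z_2$, is the limit of $\theta_1(\tilde r)\cdots\theta_1^{2n}(\tilde r)\,q^{-\sigma^z\otimes\sigma^z/4}$. Let $|p|^{1/2}<\min(|q|,|q|^{-1})$. The limit is meromorphic in $w$, and it is holomorphic and invertible for $|w|\le|p|^{-1/2}$. Put $C(w)=J(w^{-1})^{-1}\check r(w)J(w)$. Using (\ref{E:ABRR}) at $w$ and at $1/(pw)$, we get
$$C(pw)=q^3\sigma_1^xC(w)\sigma_2^x,\qquad C(-w)=\sigma_1^zC(w)\sigma_2^z,\qquad C(1)=1.$$
It follows that $C(e^{ix})$ has only simple poles, at $\gamma+\Lambda$. The function $\check R(x)/h(\gamma-x)$ has all these properties too. The difference of the two, multiplied by $h(\gamma-x)/h(x)$, is entire and $2\pi$-periodic, and it acquires the factor $q^2$ under $x\mapsto x+2\pi\tau$. Since $q^2\notin p^{2\Z}$, it is zero.
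\end{proof}

\section{Twisted traces of vertex operators}

\subsection{Definition}

Let $q$ be transcendental. Let $U=U_q(\widehat{\mathfrak{sl}}_2)$ have the Chevalley generators $E_k,F_k,K_k^{\pm1}$, $k\in\Z/2$, with
$$\Delta E_k=E_k\otimes K_k+1\otimes E_k,\qquad \Delta F_k=F_k\otimes1+K_k^{-1}\otimes F_k.$$
The evaluation module $V(z)$ is defined by $E_ke_{k+1}=ze_k$, $F_ke_k=z^{-1}e_{k+1}$, $E_ke_k=F_ke_{k+1}=0$ and $K_0=K_1^{-1}=q^{\sigma^z}$. The matrix $\check r(z_1/z_2)$ is an intertwiner $V(z_1)\otimes V(z_2)\to V(z_2)\otimes V(z_1)$.

Let $L_0,L_1$ be the irreducible integrable modules of level one, with highest weight vectors $|0\rangle,|1\rangle$. Put $\mathcal H=L_0\oplus L_1$. Let $D$ be the principal degree on $\mathcal H$, so that $D|k\rangle=0$ and $[D,F_k]=F_k$. The flip of the Dynkin diagram induces an involution $B$ of $\mathcal H$ with $B|k\rangle=|k+1\rangle$. We use the following standard result (see \cite{DJO}, \cite{JM}).

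\begin{lem}
There is a unique formal intertwiner $\Phi(z)=\sum_{n\in\Z}\Phi_nz^n$ from $\mathcal H$ to $\mathcal H\otimes V(z)$ such that $\Phi_n$ maps $L_k$ to $L_{k+1}\otimes V$, raises the degree by $n$, and $\Phi_0|k\rangle=|k+1\rangle\otimes e_k$.
\end{lem}

Uniqueness and a comparison of weights give
\begin{equation}\label{E:Phisym}
Bp^D\Phi(z)=\sigma^x\Phi(pz)Bp^D,\qquad \Phi(-z)_{|L_k}=(-1)^k\sigma^z\Phi(z)_{|L_k}.
\end{equation}
In a product of vertex operators, $\Phi(z_j)$ is always attached to the $j$-th factor of $V^{\otimes N}$. Let $\chi(z_2/z_1)$ be the coefficient of $|0\rangle\otimes e_1\otimes e_0$ in $\Phi(z_1)\Phi(z_2)|0\rangle$. It is an even power series with constant term $1$.

Extend the variables by $z_{j+N}=pz_j$. Define the twisted trace
\begin{equation}\label{E:G}
G(z)=\prod_{j=1}^N\Big(z_j^{N-j}\prod_{\substack{l>j\\ l\not\equiv j\ \mathrm{mod}\ N}}\chi(z_l/z_j)^{-1}\Big)\;\Tr_{|\mathcal H}\big(\Phi(z_1)\cdots\Phi(z_N)Bp^D\big).
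\end{equation}
Up to the monomial $\prod z_j^{N-j}$, it is a formal power series in $w_j=z_{j+1}/z_j$, $1\le j\le N$. Indeed, the exponent of $w_j$ in the trace is the degree of the vector to which $\Phi(z_j)$ is applied. Following \cite{ES}, we renormalize it by the twist:
$$\mathcal F(z)=(z_1\cdots z_N)^{-m}J(z)^{-1}G(z).$$

\subsection{The main results}

Consider the following equations for a $V^{\otimes N}$-valued function of $x=(x_1,\ldots,x_N)$:
\begin{gather}
\check R_{j,j+1}(x_{j+1}-x_j)\Psi(x)=h(\gamma+x_j-x_{j+1})\Psi(s_jx),\label{E:ex}\\
\Psi(\ldots,x_j+\pi,\ldots)=Z\sigma_j^z\,\Psi(x),\label{E:q1}\\
\Psi(\ldots,x_j+\pi\tau,\ldots)=p^{-m}e^{3i\gamma(j-m-1)}\prod_{l=1}^Ne^{i(x_l-x_j)}\;X\sigma_j^x\,\Psi(x).\label{E:q2}
\end{gather}
Let $\mathcal S_N$ be the space of their entire solutions. It is stable under $X$ and $Z$. The components of an element of $\mathcal S_N$ are theta functions of degree $N-1$ and nome $p^2$ in each variable.

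\begin{theo}[Exchange and quasi-periodicity equations]\label{T:1}
\begin{enumerate}
\item For transcendental $q$, the renormalized trace $\mathcal F$ is a nonzero formal solution of (\ref{E:ex})--(\ref{E:q2}).
\item For every $\tau$ and every $\gamma$ with $2\gamma\notin\Lambda$ we have $\dim\mathcal S_N=2$. For $N\ge3$ the formula
\begin{equation}\label{E:rec}
\Psi(x_1,x_1+\gamma,x_3,\ldots,x_N)=\prod_{j=3}^Nh(x_j-x_1-2\gamma)\;\mathbf s\otimes\Psi'(x_3,\ldots,x_N)
\end{equation}
defines an isomorphism $\Psi\mapsto\Psi'$ from $\mathcal S_N$ to $\mathcal S_{N-2}$.
\end{enumerate}
\end{theo}
\noindent We prove this in Section 3. The recursion (\ref{E:rec}) appears in \cite{Z}, for $\gamma=2\pi/3$, as a consequence of the conjecture.

In the remaining statements $\gamma=2\pi/3$, that is, $\eta=\pi/3$.

\begin{theo}[Zinn-Justin's conjecture]\label{T:2}
Let $\tau$ be arbitrary and let $0\ne\Psi\in\mathcal S_N$.
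\begin{enumerate}
\item $T(u)\Psi=\prod_{j=1}^N(a+b)(x_j-u)\,\Psi$.
\item The components of $\Psi$ have no common factor, and $\Psi(0,\ldots,0)\ne0$.
\item For generic $(\tau,u,x)$ the eigenvalue in part 1 has multiplicity two, and its eigenspace consists of the values at $x$ of the elements of $\mathcal S_N$.
\end{enumerate}
\end{theo}
\noindent Parts 1 and 3 are proved in Section 4, and part 2 in Section 5.

Let $N\geq3$. For $\zeta>0$ the number $\varepsilon(\zeta)$ is the lowest eigenvalue of $H(\zeta)$ on even vectors, and it is simple (\cite{HL}; see also Lemma \ref{L:PF}). Let
$$\psi(\zeta)=\sum_{\mathbf k}\psi_{\mathbf k}(\zeta)\,e_{k_1}\otimes\cdots\otimes e_{k_N}$$
be the even eigenvector whose components are coprime polynomials in $\Q[\zeta]$, with $\psi_{0\ldots0}$ monic. Let $|\mathbf k|$ be the number of ones in $\mathbf k$, and set
$$\Sigma(y,\zeta)=\sum_{\mathbf k}\psi_{\mathbf k}(\zeta)\,y^{|\mathbf k|}=\sum_j\Sigma_j(\zeta)\,y^j.$$

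\begin{theo}[Degree and integrality]\label{T:3}
All components of $\psi$ lie in $\Z[\zeta]$. The degree of $\psi_{0\ldots0}$ is $(N^2-1)/8$, and the other components have smaller degree.
\end{theo}

The homogeneous TQ equation for the eigenvalue $(a+b)^N$ is
\begin{equation}\label{E:TQ0}
\sum_{n=-1}^1h(v+n\gamma)^NQ(v+n\gamma)=0.
\end{equation}
Put $\vt_\pm=\vt_3(v)\pm\vt_2(v)$ and $\bar\zeta=(\zeta+3)/(\zeta-1)$. The Bazhanov-Mangazeev polynomial $\mathcal P_m(x,z)$ has degree $m$ in $x$, and is defined by the condition that
\begin{equation}\label{E:BM}
\vt_+\vt_-^{2m}\,\mathcal P_m(\bar\zeta\,\vt_+^2/\vt_-^2,\ \bar\zeta^{-2})
\end{equation}
solves (\ref{E:TQ0}). It is normalized so that it has no factor depending on $z$ alone, and so that its leading coefficient $\mathsf s_m(z)$ satisfies $\mathsf s_m(0)=1$. Put $\bar{\mathsf s}_m(z)=\mathcal P_m(0,z)$.

\begin{theo}[Generating function]\label{T:4}
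We have
$$\Sigma(y,\zeta)=\zeta^{m(m-1)/2}\,y^{2m}\,\mathcal P_m(\zeta y^{-2},\zeta^{-2}).$$
In particular $\mathcal P_m$ has integer coefficients and, as conjectured in \cite{MB},
$$\psi_{00\ldots0}=\zeta^{m(m+1)/2}\,\mathsf s_m(\zeta^{-2}),\qquad \psi_{01\ldots1}=\frac1N\,\zeta^{m(m-1)/2}\,\bar{\mathsf s}_m(\zeta^{-2}).$$
\end{theo}
\noindent Theorems \ref{T:3} and \ref{T:4} are proved in Section 6.

\paragraph{Remark 1.} For $N=5$ the components, up to rotation, are $\psi_{00000}=\zeta+\zeta^3$, $\psi_{00011}=1+\zeta^2$, $\psi_{00101}=2$ and $\psi_{01111}=2\zeta$. Theorem \ref{T:4} gives $\mathcal P_2=(1+z)x^2+5(1+3z)x+10$.

\paragraph{Remark 2.} For odd $N$ and generic inhomogeneities, the spectrum of $T(u)$ was described by separation of variables in \cite{NT}. This offers another approach to the existence of the eigenvalue. The main content of Theorem \ref{T:2} is the degree of the eigenvector and the absence of common factors, which are the hypotheses used in \cite{Z} and \cite{BH}.

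\section{The exchange and quasi-periodicity equations}

We first study the product of vertex operators before taking the trace. Put
$$\Phi^{(N)}(z)=\prod_{1\le j<l\le N}z_j\,\chi(z_l/z_j)^{-1}\;\Phi(z_1)\cdots\Phi(z_N).$$
The following lemma is a form of the commutation relations in \cite{JM}. In it $N$ may be even.

\begin{lem}\label{L:local}
The matrix elements of $\Phi^{(N)}$ are Laurent polynomials, and $\check r_{j,j+1}\Phi^{(N)}(z)=\Phi^{(N)}(s_jz)$.
\end{lem}
\begin{proof}
Let $N=2$. The vector $\langle k|\Phi^{(2)}|k\rangle$ has weight zero. It is killed by $E_{k+1}$, because $\langle k|E_{k+1}=0$. Hence it equals
$$z_1\,e_{k+1}\otimes e_k-q^{-1}z_2\,e_k\otimes e_{k+1}.$$
A direct computation shows that $\check r(z_1/z_2)$ acts on this vector by interchanging $z_1$ and $z_2$. Since $L_k$ is irreducible, every matrix element of an intertwiner is obtained from its highest matrix element by applying an element of $U$, and this element does not depend on the intertwiner. Both claims follow.

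For general $N$, take a matrix element and extract the coefficient of a monomial in the variables other than $z_j,z_{j+1}$. It is a finite combination of matrix elements of $\Phi^{(2)}(z_j,z_{j+1})$, with symmetric Laurent polynomials as coefficients. This proves the exchange relation.

The exponents of $z_N$ in a matrix element are bounded below. As $r(w)$ is regular at $0$ and $\infty$, the exchange relations give the same bound for $z_{N-1},\ldots,z_1$. The matrix element is homogeneous, so it is a Laurent polynomial.
\end{proof}

Thus $G=\sum_{n\ge0}p^nG_n$, where the $G_n$ are Laurent polynomials of total degree $mN$, and
\begin{equation}\label{E:Gex}
\check r_{j,j+1}G(z)=G(s_jz).
\end{equation}
Call a homogeneous series $\sum_{n\ge0}p^nA_n(z)$ \emph{admissible} if every monomial of $A_n$ has degree at least $-n$ in every subset of the variables. Let $I=\{1,\ldots,n\}$ be an initial segment. The substitution $z_I\mapsto pz_I$ respects products of admissible series, and it takes them into the domain
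$$\mathcal O=\C[[w_1,\ldots,w_N]][z_1^{\pm1},\ldots,z_N^{\pm1},p^{-1}].$$
Indeed, up to a monomial, an admissible series is a power series in the successive ratios of $z_{n+1},\ldots,z_N,z_1,\ldots,z_n,pz_{n+1}$. The substitution turns these ratios into the $w_j$.

The series $J^{\pm1}$ are admissible by Theorem \ref{T:twist}. So is $G$. For the subsets $\{j,\ldots,N\}$ the bound follows from the expansion of (\ref{E:G}) in the $w_j$. It passes to all other subsets by (\ref{E:Gex}), again because $r$ is regular at $0$ and $\infty$.

\begin{lem}\label{L:cyc}
Let $I=\{1,\ldots,n\}$ and let $I'$ be its complement. Then
\begin{equation}\label{E:Fper}
\mathcal F(pz_I,z_{I'})=(pq^3)^{-n(N-n)/2}\prod_{j\in I,\;l\in I'}\frac{z_l}{z_j}\;X_I\,\mathcal F(z).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{E:Gex}), $r_{I,I'}G$ is the expression (\ref{E:G}) formed with the variables in the order $(z_{I'},z_I)$. Clear denominators in this identity and substitute $z_I\mapsto pz_I$. The denominators become units of $\mathcal O$.

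Now move the operators $\Phi(pz_j)$, $j\in I$, through $Bp^D$ by (\ref{E:Phisym}), and then around the trace. The product of the factors $\chi$ in (\ref{E:G}) is invariant under $z_j\mapsto z_{j+n}$. Comparing the monomial prefactors, we obtain
$$(r_{I,I'}G)(pz_I,z_{I'})=p^{n(n-1)/2}\prod_{j\in I,\;l\in I'}\frac{z_l}{z_j}\;X_I\,G(z).$$
On the other hand, $\theta_I$ fixes $J_I$ and $J_{I'}$, and $n(N-n)$ is even. So (\ref{E:ABRR}) gives
$$(r_{I,I'}J)(pz_I,z_{I'})=q^{3n(N-n)/2}X_I\,J(z)\,X_I.$$
Multiply the first identity on the left by the inverse of the second. The R-matrices cancel, and (\ref{E:Fper}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}, part 1]
The constant term of the trace in (\ref{E:G}) is $\sum_k e_{k+1}\otimes e_k\otimes\cdots\otimes e_{k+1}$, so $\mathcal F\ne0$. Equation (\ref{E:ex}) follows from (\ref{E:gauge}) and (\ref{E:Gex}).

Lemma \ref{L:cyc} with $n=N$ gives $X\mathcal F=\mathcal F$. Comparing the cases $n=j$ and $n=j-1$, we get
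$$\mathcal F(\ldots,pz_j,\ldots)=p^{-m}q^{3(j-m-1)}\prod_l\frac{z_l}{z_j}\;\sigma_j^x\,\mathcal F(z).$$
This is equivalent to (\ref{E:q2}).

Finally, consider the part of $\mathcal F$ coming from the trace over $L_k$. By (\ref{E:Phisym}), the substitution $z_j\mapsto-z_j$ acts on it as $(-1)^{k+m+1}\sigma_j^z$. It is homogeneous of degree zero, so changing all the signs shows that $Z$ acts on it by $(-1)^{k+m+1}$. This proves (\ref{E:q1}).
\end{proof}

We now pass from formal series to functions. No convergence of the trace is needed.

\begin{prop}\label{P:exist}
$\mathcal S_N\ne0$ for all $\gamma$ and $\tau$.
\end{prop}
\begin{proof}
Let $\Psi$ be an entire solution of (\ref{E:q1}) and (\ref{E:q2}). Then $\Psi(x_1+t,\ldots,x_N+t)$ is $\Lambda$-periodic in $t$, hence constant. So we can write
$$\Psi=\sum_{\alpha\in\Z^N,\ \sum\alpha_j=0}p^{\sum\alpha_j^2/2N}\,q^{-3\sum j\alpha_j/N}\,c_\alpha z^\alpha.$$
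Let $\beta_j\in\Z^N$ have $j$-th entry $N-1$ and all other entries $-1$. The two equations become
$$(-1)^{\alpha_j}c_\alpha=Z\sigma_j^zc_\alpha,\qquad c_{\alpha+\beta_j}=X\sigma_j^xc_\alpha.$$
These conditions involve neither $p$ nor $q$. The $\beta_j$ span a sublattice of finite index, so the space of solutions is finite-dimensional. A basis of it gives convergent theta series $\Theta_1,\ldots,\Theta_\ell$, holomorphic in $(x,\gamma,\tau)$.

The Fourier coefficients of (\ref{E:ex}) form a linear system for the coordinates of $\Psi$ in this basis. Its coefficients are holomorphic in $(\gamma,\tau)$, and are convergent series in $p^{1/2N}$. For transcendental $q$, the trace $\mathcal F$ gives a nonzero solution over $\C((p^{1/2N}))$. So all $\ell\times\ell$ minors of the system vanish for such $q$, and by continuity they vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}, part 2]
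Let $\Psi\in\mathcal S_N$, $N\geq 3$. For $x_{j+1}=x_j+\gamma$, equation (\ref{E:ex}) at the point $s_jx$ reads
$$h(\gamma)(1-P_{j,j+1})\Psi(s_jx)=h(2\gamma)\Psi(x).$$
So $\Psi(x)$ is antisymmetric in the factors $j,j+1$. Since $\Lambda^3V=0$, the restriction of $\Psi$ to $x_2=x_1+\gamma$ vanishes at $x_3=x_1+2\gamma$. By (\ref{E:ex}) it vanishes at $x_j=x_1+2\gamma$ for all $j\ge3$, and by quasi-periodicity at all translates of these points.

This gives (\ref{E:rec}) with an entire function $\Psi'$, which a priori depends on $x_1$. Comparing multipliers shows that $\Psi'$ is $\Lambda$-periodic in $x_1$, hence independent of $x_1$, and that it satisfies (\ref{E:q1}) and (\ref{E:q2}) for $N-2$ sites. It also satisfies (\ref{E:ex}), because the prefactor in (\ref{E:rec}) is symmetric.

If $\Psi'=0$, then by (\ref{E:ex}) $\Psi$ vanishes at $x_1=x_j-\gamma$ for all $j\ge2$. These are $2m$ points, while the order of $\Psi$ in $x_1$ is $m$. By Lemma \ref{L:zeros}, $\Psi=0$. Thus $\dim\mathcal S_N\le\dim\mathcal S_{N-2}\le\cdots\le\dim\mathcal S_1=2$. But $\mathcal S_N$ is nonzero and carries the anticommuting involutions $X$ and $Z$. So its dimension is $2$.
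\end{proof}

The space $\mathcal S_N$ is irreducible under $X$ and $Z$, and the kernel of evaluation at a point is stable under both. Therefore \emph{all nonzero elements of $\mathcal S_N$ have the same zeros}. Also, being the kernel of a holomorphic linear system of constant rank, $\mathcal S_N$ depends holomorphically on $\tau$.

\section{The eigenvalue equation}

From now on $\gamma=2\pi/3$. Put $t(u)=\prod_j(a+b)(x_j-u)=\prod_jh(\gamma+u-x_j)$.

\begin{proof}[Proof of Theorem \ref{T:2}, part 1]
For $N=1$ we have $T(u)=t(u)$. Let $N\ge3$, and put $\Xi=(T(u)-t(u))\Psi$. By the Yang-Baxter equation, $\Xi$ satisfies (\ref{E:ex}).

Since $3\gamma=2\pi$, the scalar in (\ref{E:qdet}) equals $(a+b)(x)\,(a+b)(x+\gamma)$. So (\ref{E:qdet}), (\ref{E:rec}) and induction on $N$ show that $\Xi$ vanishes at $x_2=x_1+\gamma$. By (\ref{E:ex}) it vanishes at $x_1=x_j-\gamma$ for all $j\ge2$.

Again because $3\gamma=2\pi$, the scalar multipliers of $T(u)$ and $t(u)$ in the variable $x_1$ coincide. Hence
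$$\Xi(x_1+\pi)=-Z\sigma_1^z\,\Xi,\qquad \Xi(x_1+\pi\tau)=Ce^{2iu}e^{-2i(m+1)x_1}X\sigma_1^x\,\Xi,$$
where $C\neq0$ is independent of $u$ and $x_1$. Fix generic $x_2,\ldots,x_N$ and divide $\Xi$ by $\prod_{j=2}^{m+2}h(x_j-x_1-\gamma)$. The quotient is entire and $2\pi$-periodic in $x_1$. Under $x_1\mapsto x_1+2\pi\tau$ it is multiplied by a constant $C'e^{4iu}$, with $C'\ne0$ independent of $u$. For generic $u$ this constant is not in $p^{2\Z}$, so the quotient vanishes. Thus $\Xi=0$.
\end{proof}

By (\ref{E:zeta}), the weights lie on the surface $\mathcal X\subset\mathbb P^3$ given by
\begin{equation}\label{E:surface}
d^2(c^2+ab)=ab(a^2+ab+b^2-c^2).
\end{equation}
This surface is irreducible, as one sees by viewing (\ref{E:surface}) as a quadratic equation in $d$. The weights are Zariski dense in it, since $\zeta$ varies with $\tau$ and $b/a$ varies with $x$.

\begin{proof}[Proof of Theorem \ref{T:2}, part 3]
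At the point $(1:0:0:0)\in\mathcal X$ the homogeneous transfer matrix is the projection onto the span of $e_0^{\otimes N}$ and $e_1^{\otimes N}$. By semicontinuity, $(a+b)^N$ has multiplicity at most two at a generic point of $\mathcal X$. So $t(u)$ has multiplicity at most two for generic $(\tau,u,x)$. Evaluation at a generic $x$ is injective on $\mathcal S_N$, and the claim follows.
\end{proof}

\section{The TQ equation}

In this section $N\ge3$ and $\Psi\in\mathcal S_N$ is even and nonzero. Define the covector $\xi(x)=(\vt_3(x),\vt_2(x))$. It satisfies
$$\xi(-x)=\xi(x),\qquad \xi(x+\pi)=\xi(x)\sigma^z,\qquad \xi(x+\pi\tau)=p^{-1/2}e^{-ix}\xi(x)\sigma^x.$$
Set
$$Q(v;x)=\big(\xi(x_1-v)\otimes\cdots\otimes\xi(x_N-v)\big)\Psi(x),\qquad \phi(v)=\prod_jh(x_j-v).$$
The function $Q$ is not identically zero. Indeed, by (\ref{E:rec}), at a generic point with $x_{2j}=x_{2j-1}+\gamma$ for all $j$ the vector $\Psi$ is a nonzero multiple of $\mathbf s^{\otimes m}\otimes e_m$, and there $Q\neq0$.

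Let $\mathcal Q(x)$ be the space of entire functions of $v$ satisfying
\begin{gather}
Q(v+\pi)=Q(v),\qquad Q(v+2\pi\tau)=p^{-2N}e^{2i\sum_j(x_j-v)}Q(v),\label{E:Qper}\\
\phi(v-\gamma)Q(v-\gamma)+\phi(v)Q(v)+\phi(v+\gamma)Q(v+\gamma)=0.\label{E:TQ}
\end{gather}

\begin{lem}\label{L:TQ}
$Q(\,\cdot\,;x)\in\mathcal Q(x)$.
\end{lem}
\begin{proof}
Equations (\ref{E:Qper}) are clear. For (\ref{E:TQ}) we use Baxter's method of pair propagation \cite{B}. We have
\begin{align*}
\big(\xi(\tfrac\gamma2)\otimes\xi(x+\tfrac\gamma2)\big)R(x)&=h(x+\gamma)\,\xi(\tfrac\gamma2)\otimes\xi(x-\tfrac\gamma2),\\
(a+b)(x)\,\xi(x+\tfrac\gamma2)&=h(x+\gamma)\,\xi(x-\tfrac\gamma2)+h(x)\,\xi(x+\tfrac{3\gamma}2).
\end{align*}
Indeed, in each identity all terms have order $3/2$ and the same multipliers, and the two sides agree at $x=0$ and at $x=-\gamma$. So Lemma \ref{L:zeros} applies.

View $(1\otimes\xi(x+\frac\gamma2))R(x)$ as a $2\times2$ matrix in the first factor. By the first identity it is triangular in a basis independent of $x$. Its trace is $(a+b)\xi(x+\frac\gamma2)$, so its diagonal entries are the two terms on the right of the second identity. Hence, with $v=u-\gamma/2$, Theorem \ref{T:2}, part 1, gives
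$$t(u)Q(v)=\prod_jh(x_j-u+\gamma)\,Q(v+\gamma)+\prod_jh(x_j-u)\,Q(v-\gamma).$$
This is (\ref{E:TQ}), because $h(x+\pi)=-h(x)$ and $N$ is odd.
\end{proof}

Put $h_3(v)=h(v-\gamma)h(v)h(v+\gamma)$. This function is odd and $\gamma$-periodic.

\begin{lem}\label{L:unique}
For every $\tau$ we have $\dim\mathcal Q(0)\le1$.
\end{lem}
\begin{proof}
Let $0\ne Q\in\mathcal Q(0)$ and $f=h^NQ$. Then $f(v+\pi)=-f(v)$ and $f(v+2\pi\tau)=p^{-6N}e^{-6iNv}f(v)$. By (\ref{E:TQ}), $f=f_1+f_2$, where $f_k(v+\gamma)=e^{ik\gamma}f_k(v)$ and $f_k$ has the same multipliers as $f$. So each $f_k$ is a theta function of degree $N$ for the lattice $\Lambda'=\frac\pi3\Z+2\pi\tau\Z$.

The function $f$ has zeros of order at least $N$ at both $0$ and $\pi\tau$. Therefore neither $f_1$ nor $f_2$ is zero, and the Wronskian
$$W(f)=f_1'f_2-f_1f_2'=f'f_2-ff_2'$$
is a nonzero theta function of degree $2N$ for $\Lambda'$. It vanishes to order at least $N-1$ at $0$ and at $\pi\tau$. This accounts for all but two of its zeros.

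Let $\tilde f$ come from a second nonzero element of $\mathcal Q(0)$. The function $f_1\tilde f_2-f_2\tilde f_1=f\tilde f_2-f_2\tilde f$ is $\pi/3$-periodic and vanishes to order at least $N$ on $\Lambda$. Its quotient by $h_3^N$ is entire, $2\pi\tau$-periodic and $\pi$-antiperiodic, hence zero. So $\tilde f_k=\rho f_k$ with $\rho$ elliptic for $\Lambda'$. Now $\rho^2=W(\tilde f)/W(f)$ has at most two poles, counted with multiplicity. Thus $\rho$ has at most one pole, and is constant.
\end{proof}

The solutions of (\ref{E:Qper}) form a holomorphic vector bundle over $\C^N$, and (\ref{E:TQ}) depends holomorphically on $x$. By Lemmas \ref{L:TQ} and \ref{L:unique} and semicontinuity, $\mathcal Q(x)$ is a line for generic $x$, and these lines form a line bundle near $x=0$.

\begin{prop}\label{P:nonvanish}
The set $Y=\{x:\ Q(\,\cdot\,;x)\equiv0\}$ contains no hypersurface, and $0\notin Y$.
\end{prop}
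\begin{proof}
By (\ref{E:q1}) and (\ref{E:q2}), $Q$ is $\pi$-periodic in each $x_j$, and
$$Q(v;\ldots,x_j+\pi\tau,\ldots)=\mu_j(v,x)\,Q(v-\pi\tau;x).$$
Here the functions $\mu_j$ vanish nowhere. Since $e^{3i\gamma}=1$, they are obtained from each other by permuting the variables. Also $Q$ is invariant under simultaneous translation of $v$ and all the $x_j$. So the hypersurface components of $Y$, counted with the order of vanishing of $Q$, define an effective divisor $\mathsf D$ on $\mathcal E^N$. It is invariant under diagonal translations.

Let $w$ be a permutation. Since $\mathcal Q(wx)=\mathcal Q(x)$ is generically a line, the ratio $Q(v;wx)/Q(v;x)$ is independent of $v$. By the formulas above it is a meromorphic function on $\mathcal E^N$. Its divisor is $w^{-1}\mathsf D-\mathsf D$. Thus the line bundle $\mathcal O(\mathsf D)$ is invariant under permutations.

Let $n$ be its degree on the curves $\mathcal E\times\{(x_2,\ldots,x_N)\}$. As a function of $x_1$, $Q$ has $N$ zeros modulo $\pi\Z+2\pi\tau\Z$. Hence $2n\le N$, and $n<N-1$.

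Restriction to these curves defines a symmetric morphism $\mathcal E^{N-1}\to\mathrm{Pic}^n\mathcal E\simeq\mathcal E$. It has the form $\delta(x_2+\cdots+x_N)+\mathrm{const}$, with $\delta\in\mathrm{End}\,\mathcal E$. Translation invariance gives $(N-1)\delta=n$. As $\delta$ is an algebraic integer, $N-1$ divides $n$. So $n=0$. By symmetry $\mathsf D$ has degree zero in every variable, and therefore $\mathsf D=0$.

Near the origin, $Y$ is the zero set of a section of a line bundle. If it contained the origin, it would contain a hypersurface.
\end{proof}

The zeros of $\Psi$ lie in $Y$, and all nonzero elements of $\mathcal S_N$ have the same zeros. This proves part 2 of Theorem \ref{T:2}, the case $N=1$ being trivial.

\section{The homogeneous limit}

We keep $N\ge3$. We first need two classical facts about the function $\zeta(\tau)=3p+O(p^2)$.

\begin{lem}\label{L:cover}
The function $\zeta$ maps the upper half-plane onto $\C\setminus\{0,\pm1,\pm3\}$, and
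$$p\frac{d\zeta}{dp}=\frac{\kappa}{12}(1-\zeta^2)(9-\zeta^2),\qquad \kappa=\vt_2(0)^2\vt_3(0)^2.$$
\end{lem}
\begin{proof}
Put $\alpha=(\mathsf k+\mathsf k^{-1})/2$. The map $\tau\mapsto\alpha$ is a covering of $\C\setminus\{\pm1\}$. By (\ref{E:zeta}),
$$\alpha\mp1=\frac{(1\mp\zeta)^3(3\pm\zeta)}{8\zeta},\qquad \frac{d\alpha}{d\zeta}=-\frac{3(1-\zeta^2)^2}{8\zeta^2}.$$
So $\C\setminus\{0,\pm1,\pm3\}$ is a connected covering of $\C\setminus\{\pm1\}$, and the lift $\tau\mapsto\zeta$ is onto. Jacobi's formula $p\,d\mathsf k/dp=(1-\mathsf k^2)\kappa$ gives $p\,d\alpha/dp=-2(\alpha^2-1)\kappa$. The second claim follows.
\end{proof}

\begin{lem}\label{L:PF}
For $\zeta>0$, $\varepsilon(\zeta)$ is the lowest eigenvalue of $H(\zeta)$ on even vectors. It is simple, and its eigenvector has positive components.
\end{lem}
\begin{proof}
By Theorem \ref{T:2}, $\Psi(0)$ is an even eigenvector of $H(\zeta(\tau))$ with eigenvalue $\varepsilon$. So $\varepsilon(\zeta)$ is an eigenvalue on even vectors for all $\zeta$. The nonzero off-diagonal entries of $-H$ are $1$ and $\zeta$, and they connect all even configurations. By the Perron-Frobenius theorem, the lowest eigenvalue is simple for $\zeta>0$ and has a positive eigenvector. The set of $\zeta>0$ where it equals $\varepsilon(\zeta)$ is thus open and closed. It contains $\zeta=1$, where $H=-\sum\sigma_j^x\sigma_{j+1}^x$.
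\end{proof}

So $\psi$ is well defined and invariant under rotations. Let $n_0=\deg\psi_{0\ldots0}$. Since $\zeta^{-2}(H-\varepsilon)$ tends to $\frac14\sum(1-\sigma_j^z\sigma_{j+1}^z)$ as $\zeta\to\infty$, all other components have degree less than $n_0$. Conjugation by $\mathrm{diag}(1,i)^{\otimes N}$ changes $\zeta$ to $-\zeta$, whence
\begin{equation}\label{E:parity}
\psi_{\mathbf k}(-\zeta)=(-1)^{n_0+|\mathbf k|/2}\psi_{\mathbf k}(\zeta).
\end{equation}

The nonzero vectors $\Psi(0)$ and $\psi(\zeta(\tau))$ are proportional for generic $\tau$, hence for all $\tau$. By Lemma \ref{L:unique} and Proposition \ref{P:nonvanish}, for every $\tau$ the function
\begin{equation}\label{E:Qhom}
Q(v)=\vt_3(v)^N\,\Sigma(y(v),\zeta),\qquad y(v)=\vt_2(v)/\vt_3(v),
\end{equation}
is a basis of $\mathcal Q(0)$.

\begin{lem}\label{L:cusps}
There is no $\zeta\in\C$ for which $\Sigma(y,\zeta)$ vanishes identically in $y$. Up to nonzero constants,
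$$\Sigma(y,0)=y^{j_0},\qquad \Sigma(y,1)=(1+y)^N+(1-y)^N,\qquad \Sigma(y,3)=(1+y^2)^m,$$
where $j_0$ is the even one of the numbers $m$, $m+1$.
\end{lem}
\begin{proof}
For $\zeta\notin\{0,\pm1,\pm3\}$ the first claim follows from (\ref{E:Qhom}) and Lemma \ref{L:cover}. For $\zeta\ge0$ the components of $\psi$ are nonnegative and not all zero. For $\zeta<0$ use (\ref{E:parity}).

Suppose $\Sigma_j(0)\ne0$. As $p\to0$ we have $y(v)\sim2p^{1/2}\cos v$. So the leading term of $Q$ has order at most $j/2$ in $p$, and its coefficient is a nonzero polynomial $Q_0(\cos v)$ of degree at most $j$. Consider the trigonometric polynomial $\sin^Nv\,Q_0(\cos v)$. Its frequencies are symmetric about zero and have the same parity. By (\ref{E:TQ0}) none of them is divisible by $3$. It has a zero of order $N$, so it has at least $N+1$ frequencies, of which at least $m+1$ are positive. Hence $N+j\ge3m+1$, that is, $j\ge m$.

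The function (\ref{E:Qhom}) formed with $X\psi$ instead of $\psi$ also satisfies (\ref{E:TQ0}), by the proof of Lemma \ref{L:TQ}. The same argument applied to it gives $N-j\ge m$. So $j=j_0$.

At $\zeta=1$ all even components of $\psi$ are equal. Finally, $A=\exp(i\pi\sigma^x/4)^{\otimes N}$ conjugates $H(0)$ into $H(3)/4$. The generating function of $A\psi(0)$ is a nonzero multiple of $(1+y^2)^m(1\pm iy)$. The even part of $A\psi(0)$ is proportional to $\psi(3)$, which gives the last formula.
\end{proof}

Next we use the non-stationary Lam\'e equation, which was found in \cite{BM} and proved in \cite{R}. We need to know that its eigenvalue has no poles in our normalization, so we give the argument. Put
$$g=h^Nh_3^{-m}Q,\qquad \mathcal D=\partial_v^2+6p\partial_p+m(m+1)(\log h_3)''.$$

\begin{lem}\label{L:heat}
$\mathcal Dg=\lambda(\tau)g$, where $\lambda$ is holomorphic in the upper half-plane.
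\end{lem}
\begin{proof}
We have
\begin{gather*}
g(v+\pi)=g(-v)=(-1)^{m+1}g(v),\qquad g(v+2\pi\tau)=p^{-6}e^{-6iv}g(v),\\
g(v-\gamma)+g(v)+g(v+\gamma)=0.
\end{gather*}
The operator $\mathcal D$ preserves these conditions. Near $0$, $g$ is $v^{m+1}$ times an even holomorphic function, so $\mathcal Dg=O(v^{m+1})$. The three-term relation gives $g(\gamma+v)-(-1)^mg(\gamma-v)=O(v^{m+1})$. So $g(\gamma+v)=Cv^{-m}+O(v^{2-m})$, and $\mathcal Dg$ has poles of order at most $m$ at $\pm\gamma$.

The transformation $g(v)\mapsto p^{3/2}e^{3iv}g(v+\pi\tau)$ commutes with $\mathcal D$. Up to sign, it replaces $\psi$ by $X\psi$. Hence the same estimates hold at $\pi\tau$ and $\pi\tau\pm\gamma$. Thus $h^{-N}h_3^m\mathcal Dg$ belongs to $\mathcal Q(0)$, and $\mathcal Dg=\lambda g$. Since $g\not\equiv0$ for every $\tau$, the function $\lambda$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
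\emph{Degree.} Consider the rational differential
$$\Omega=\Big(\frac{\Sigma_0'}{\Sigma_0}+\frac{4}{(1-\zeta^2)(9-\zeta^2)}\,\frac{\Sigma_2}{\Sigma_0}\Big)d\zeta.$$
Write $g=\Pi\,\Sigma(y,\zeta)$ with $\Pi=\vt_3^Nh^Nh_3^{-m}$. At $v=\pi/2$ we have $y=0$ and $(y')^2=\kappa$, while $\Pi$ is finite and nonzero. So Lemmas \ref{L:cover} and \ref{L:heat} give
\begin{equation}\label{E:Omega}
\Omega=\Big(\lambda-\frac{\mathcal D\Pi}{\Pi}\Big|_{v=\pi/2}\Big)\frac{dp}{6p}.
\end{equation}
Therefore the poles of $\Omega$ lie in $\{0,\pm1,\pm3,\infty\}$.

The residue at $\infty$ is $-n_0$. By Lemma \ref{L:cusps} and (\ref{E:parity}), the residue at each of $\pm1$ is $-\frac14\binom N2$, and the residue at each of $\pm3$ is $m/12$.

To find the residue at $0$, let $p\to0$ in (\ref{E:Omega}). We have $\Pi=Cp^{(1-m)/2}(\sin^Nv/\sin^m3v+O(p))$, so
$$\frac{\mathcal D\Pi}{\Pi}\Big|_{v=\pi/2}\longrightarrow(9m-N)+3(1-m)-9m(m+1)=2-5m-9m^2.$$
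To compute the limit of $\lambda$, use the variables $p$ and $\mathsf y=p^{1/2}e^{-iv}$, with $|\mathsf y|=1$. In these variables all our functions are holomorphic at $p=0$, and
$$\vt_2=\mathsf y+O(p),\qquad \vt_3=1+O(p),\qquad h=i\mathsf y+O(p).$$
By Lemma \ref{L:cusps}, $g=C\mathsf y^\nu+O(p)$ with $C\neq0$ and $\nu=1-m+j_0\in\{1,2\}$. Hence $\lambda\to3\nu-\nu^2=2$. The residue at $0$ is thus $(9m^2+5m)/6$.

The sum of the residues is zero, so
$$n_0=\frac{9m^2+5m}{6}-\frac{m(2m+1)}2+\frac m6=\frac{m(m+1)}2=\frac{N^2-1}8.$$

\emph{Integrality.} By density, the identity $T\psi=(a+b)^N\psi$, with $\zeta=cd/ab$, holds on the whole surface $\mathcal X$. Put $a=1$ and solve (\ref{E:surface}) for $b$ near $b=c=d=0$. We get $b=c^2d^2\beta$ and $\zeta^{-1}=cd\beta$, where $\beta\in\Z[[c,d]]$ has constant term $1$.

Restrict $T-(1+b)^N$ to even vectors, and delete the row and the column of $e_0^{\otimes N}$. The remaining matrix is congruent to $-1$ modulo $(c,d)$, so it is invertible over $\Z[[c,d]]$. Only the vertices of weight $d$ change the number of ones, and each changes it by two. It follows that
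$$\psi_{\mathbf k}/\psi_{0\ldots0}\in d^{|\mathbf k|/2}\,\Z[[c,d]].$$
This ratio also lies in $\Q[[\zeta^{-1}]]$. Comparing successively the coefficients of the powers of $cd$, we find
\begin{equation}\label{E:int}
\psi_{\mathbf k}/\psi_{0\ldots0}\in\zeta^{-|\mathbf k|/2}\,\Z[[\zeta^{-1}]].
\end{equation}

Fatou's lemma states that a rational function lying in $\Z[[t]]$ has a reduced denominator in $1+t\Z[t]$. So the poles of the ratios (\ref{E:int}) are algebraic integers. By coprimality, every root of $\psi_{0\ldots0}$ is such a pole. Hence the monic polynomial $\psi_{0\ldots0}$ lies in $\Z[\zeta]$. By (\ref{E:int}), so does every $\psi_{\mathbf k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
By (\ref{E:parity}) and (\ref{E:int}), each $\zeta^{j-n_0}\Sigma_{2j}(\zeta)$ is a polynomial in $z=\zeta^{-2}$ with integer coefficients. Put
$$\mathcal P(x,z)=\sum_{j=0}^m\zeta^{j-n_0}\Sigma_{2j}(\zeta)\,x^{m-j}.$$
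Its leading coefficient equals $1$ at $z=0$. By Lemma \ref{L:cusps} it has no factor depending on $z$ alone. Since $n_0-m=m(m-1)/2$, the formula of the theorem holds with $\mathcal P$ in place of $\mathcal P_m$.

It remains to see that $\mathcal P=\mathcal P_m$. The operator $A=(\sigma^x+\sigma^z)^{\otimes N}$ conjugates $H(\bar\zeta)-\varepsilon(\bar\zeta)$ into a multiple of $H(\zeta)-\varepsilon(\zeta)$, and it conjugates $Z$ into $X$. So for generic $\zeta$ the vector $A\psi(\bar\zeta)$ is proportional to $(1+X)\psi(\zeta)$. Pairing with $\xi(v)^{\otimes N}$ shows that $\vt_+^N\Sigma(\vt_-/\vt_+,\bar\zeta)$ solves (\ref{E:TQ0}). This function is a multiple of (\ref{E:BM}) formed with $\mathcal P$.

A solution of the form (\ref{E:BM}) is a symmetric form of odd degree $N$ in $\vt_2,\vt_3$. It is therefore determined by its part which is even in $\vt_2$, and this part lies in $\mathcal Q(0)$. By Lemma \ref{L:unique} the solution is unique up to a scalar. The normalizations agree, so $\mathcal P=\mathcal P_m$.

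The two formulas for the components follow, because $\Sigma_0=\psi_{00\ldots0}$ and $\Sigma_{2m}=N\psi_{01\ldots1}$.
\end{proof}

\end{document}
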